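\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,booktabs,hyperref}

\title{A Short Proof of the Norm Formula and the Failure of Strong Convergence for Fermionic Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\maketitle

\begin{abstract}
Shlyakhtenko computed the spectrum of the fermionic analog of an $N\times N$ GUE matrix, and showed that twelve or more such matrices do not converge strongly to their free semicircular limit. We prove both results by linear algebra. The spectrum comes from one resolvent identity and a count of the zeros of a rational function, with no use of Lie theory. The failure of strong convergence comes from one test vector, which works already for two matrices.
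\end{abstract}

\section{Introduction.}

Let $A_N^{(k)},B_N^{(k)}$, $1\leq k\leq M$, be the self-adjoint $N\times N$ matrices obtained from independent GUE matrices by replacing the Gaussian variables with anticommuting ones (see \S\ref{sec:setup}). Voiculescu \cite{V} showed that they converge in law to a free semicircular family. The behavior of their norms was settled by Shlyakhtenko \cite{S}, whose main result has two parts. First, $A_N=A_N^{(1)}$ has the eigenvalues $\pm\sqrt{(4j+1)/N}$, $0\leq j<N$, so its norm $\sqrt{4-3/N}$ tends to the semicircular value $2$. Second, for $M\geq 6$ the family does not converge strongly, and neither does the operator space structure of its span converge to the free one.

Most of the work in \cite{S} goes into the first part. There the Clifford algebra of the entries is made into a $\mathfrak{gl}_N$-module and decomposed by means of explicit highest weight vectors and the Weyl dimension formula. The spectrum is then obtained from Pieri's rule and the eigenvalues of the Casimir element.

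We replace all of this by two short lemmas about the relation $xy+yx=2P$, where $x,y$ are two copies of $Y=\sqrt N A_N$ and $P$ is the tensor flip. The lemmas show that a rational function whose poles are the eigenvalues $a$ of $Y^2$ vanishes at every $a+2$, and also at $a-2$ unless $a=1$. The function has as many zeros as poles, and this forces the spectrum (Theorem~\ref{thm:spectrum}). Its residues give the spectral measure.

For the second part (Theorem~\ref{thm:failure}) we keep the two polynomials of \cite{S} but change the test vector. The matching free estimates need only the triangle and Cauchy--Schwarz inequalities. This also improves the range of $M$, as shown in Table~\ref{tbl:range}. The $q$-deformed matrices treated at the end of \cite{S} are not considered here.

\begin{table}[h]
\begin{center}
\begin{tabular}{lll}
Obstruction & In \cite{S} & Here\\
\toprule
Sum of squares $\sum_k Q_N^{(k)}(Q_N^{(k)})^*$ & $M\geq 6$ & $M\geq 2$\\
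Sum of commutators $\sum_k i[A_N^{(k)},B_N^{(k)}]$ & $M\geq 9$ & $M\geq 1$\\
Operator space structure & $M\geq 6$ & $M\geq 1$\\
\bottomrule
\end{tabular}
\caption{Values of $M$ for which the free limit is shown to fail. The number of self-adjoint matrices is $2M$.}\label{tbl:range}
\end{center}
\end{table}

\subsection{Where the ideas come from}
The Clifford description of $A_N$, and the idea of testing against a vector annihilated by a CAR family, are taken from \cite{S}. Computing with two copies of a matrix and a flip is standard for $\mathfrak{gl}_N$ \cite{Molev}. The operator $z$ below is a Jucys--Murphy element for an action of the degenerate affine Hecke algebra of the kind studied in \cite{AS}, and Lemma~\ref{lem:z}(ii) adapts the rank two analysis of Okounkov and Vershik \cite{OV}. The identity in Lemma~\ref{lem:g} is a version of the ``bubble slide'' relation of Heisenberg categories (see \cite{BSW}). The fact that the function $g$ is scalar reflects Kostant's $\rho$-decomposition \cite{Kostant}, and \eqref{eq:product} is an instance of the Perelomov--Popov formula \cite{PP}. Lemma~\ref{lem:free} is a standard type of Fock space estimate (compare \cite{HP}). None of these results is assumed below.

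\subsection{Setup and Notation}\label{sec:setup}
Let $\mathscr F$ be the antisymmetric Fock space over $\mathbb C^{2MN^2}$, with vacuum vector $\Omega$. Denote the Majorana operators of the standard basis by $b^{(1,k)}_{pq},b^{(2,k)}_{pq}$, where $1\leq k\leq M$ and $1\leq p,q\leq N$. They are pairwise anticommuting self-adjoint unitaries. Hence the operators
\[
c^{(k)}_{pq}=\tfrac12\bigl(b^{(1,k)}_{pq}+ib^{(2,k)}_{pq}\bigr)
\]
satisfy the Canonical Anti-Commutation Relations (CAR):
\[
\{c^{(k)}_{pq},c^{(k')}_{p'q'}\}=0,\qquad
\{c^{(k)}_{pq},(c^{(k')}_{p'q'})^*\}=\delta_{kk'}\delta_{pp'}\delta_{qq'}.
\]
With $e_{pq}$ the matrix units, the matrices of \cite{S} act on $\mathbb C^N\otimes\mathscr F$ and are given by
\[
C_k=\sum_{p,q}e_{pq}\otimes c^{(k)}_{pq},\qquad
Q_N^{(k)}=\frac2{\sqrt N}\,C_k=A_N^{(k)}+iB_N^{(k)},
\]
where $A_N^{(k)},B_N^{(k)}$ are self-adjoint. Put $\phi_N=N^{-1}\Tr\otimes\langle\Omega,\cdot\,\Omega\rangle$.

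Let $\ell_1,\tilde\ell_1,\dots,\ell_M,\tilde\ell_M$ be the creation operators of an orthonormal basis on the full Fock space over $\mathbb C^{2M}$. They are isometries with orthogonal ranges. The real and imaginary parts of
\[
Q^{(k)}=\sqrt2\,(\ell_k+\tilde\ell_k^{\,*})=A^{(k)}+iB^{(k)}
\]
are the standard model of a free semicircular family of variance $1$ \cite{VDN}.

Voiculescu's theorem \cite{V} (see also \cite{S97}) states that for every noncommutative polynomial, its $\phi_N$-expectation at $(A_N^{(k)},B_N^{(k)})_k$ tends to its vacuum expectation at $(A^{(k)},B^{(k)})_k$. We use this only to identify the limit in law. \emph{Strong convergence} asks that the norms of all polynomials converge as well. \emph{Convergence of the operator space structure} asks that the norms of all linear combinations with matrix coefficients converge to their free counterparts.

\section{The norm of a single matrix.}

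Write $Y=\sqrt N A_N=\sum_{p,q}e_{pq}\otimes d_{pq}$, where $d_{pq}=c^{(1)}_{pq}+(c^{(1)}_{qp})^*$. By CAR,
\begin{equation}\label{eq:clifford}
d_{pq}^*=d_{qp},\qquad \{d_{pq},d_{p'q'}\}=2\delta_{pq'}\delta_{qp'}.
\end{equation}
The finite-dimensional space $\mathscr F$ is an orthogonal sum of subspaces that are invariant and irreducible under the $d_{pq}$. We fix one of them, $S$, and regard $Y$ as an operator on $\mathbb C^N\otimes S$.

\subsection{Two copies of $Y$}

On $\mathbb C^N\otimes\mathbb C^N\otimes S$, let $x$ be $Y$ acting on the first and third factors, and let $y$ be $Y$ acting on the second and third. Let $P=\sum_{p,q}e_{pq}\otimes e_{qp}\otimes1$ be the flip. These operators are self-adjoint, and by \eqref{eq:clifford},
\begin{equation}\label{eq:xy}
xy+yx=2P,\qquad PxP=y,\qquad P^2=1.
\end{equation}
Set $z=y^2-2P$.

\begin{lemma}\label{lem:z}
\begin{enumerate}[label={\rm(\roman*)}]
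\item $z$ commutes with $x$.
\item Let $\epsilon=\pm1$. If $a+2\epsilon$ is an eigenvalue of $z$ on $\ker(x^2-a)$, then $a=1$ and $\epsilon=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we have
\[
[x,y^2]=(xy+yx)y-y(xy+yx)=2(Py-yP)=2[x,P].
\]

For (ii), part (i) provides $\psi\neq0$ and $\lambda\in\mathbb R$ with $\lambda^2=a$, $x\psi=\lambda\psi$ and $(z-x^2)\psi=2\epsilon\psi$. The self-adjoint operator $D=y^2-x^2$ anticommutes with $P$, so
\[
(z-x^2)^2=(D-2P)^2=D^2+4.
\]
Thus $D\psi=0$, and therefore $P\psi=-\epsilon\psi$. It follows that $y\psi=PxP\psi=\lambda\psi$. Applying $xy+yx=2P$ to $\psi$ now gives $\lambda^2=-\epsilon$.
\end{proof}

\subsection{The function $g$}

For $w\in\mathbb C\setminus\mathbb R$, let $R=(w-Y^2)^{-1}$, with entries $R_{pq}\in\End(S)$, and put
\[
g(w)=1-2\sum_{p=1}^N R_{pp}\in\End(S).
\]
Let $\Tr_2$ be the unnormalized partial trace over the second factor. It is a bimodule map over the operators acting on the first and third factors, and $\Tr_2P=1$.

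\begin{lemma}\label{lem:g}
The operator $g(w)$ is a scalar, and on $\mathbb C^N\otimes S$,
\begin{equation}\label{eq:key}
1\otimes g(w)=(1-4R^2)\Bigl(1-2\Tr_2\bigl[(w-z)^{-1}\bigr]\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The resolvents $r=(w-x^2)^{-1}$ and $s=(w-z)^{-1}$ commute by Lemma~\ref{lem:z}(i). Multiply the identity $(w-z)P=P(w-x^2)+2$ by $s$ on the left and by $r$ on the right to get $Pr=sP+2rs$. Using this twice,
\[
PrP=s+2rsP=s+2r(Pr-2rs)=(1-4r^2)s+2rPr.
\]
Here $r$ is $R$ acting on the first and third factors, and $PrP$ is $R$ acting on the second and third. Applying $\Tr_2$ therefore gives
\[
1\otimes\sum_pR_{pp}=(1-4R^2)\Tr_2s+2R^2,
\]
which is \eqref{eq:key}.

Since $s$ commutes with $x$, the operator $\Tr_2s$ commutes with $Y$, and hence so does the right side of \eqref{eq:key}. This means that $g(w)$ commutes with every $d_{pq}$. As $S$ is irreducible, $g(w)$ is a scalar.
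\end{proof}

\subsection{The spectrum of $A_N$}

\begin{theorem}\label{thm:spectrum}
The spectrum of $A_N$ is
\[
\bigl\{\pm\sqrt{(4j+1)/N}:\ j=0,1,\dots,N-1\bigr\}.
\]
Consequently $\Vert A_N\Vert=\sqrt{4-3/N}$, which is less than $2$ and tends to $2$.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of eigenvalues of $Y^2$ on $\mathbb C^N\otimes S$. For $a\in\Sigma$, let $E_a$ be the spectral projection and put $m_a=\operatorname{rank}E_a/\dim S$. The scalar $g(w)$ equals its normalized trace on $S$, so
\begin{equation}\label{eq:poles}
g(w)=1-2\sum_{a\in\Sigma}\frac{m_a}{w-a},\qquad \sum_{a\in\Sigma}m_a=N.
\end{equation}

Let $\hat E_a$ be $E_a$ acting on the first and third factors, that is, the projection onto $\ker(x^2-a)$. Multiplying \eqref{eq:key} by $E_a$ gives an identity of rational functions,
\[
g(w)E_a=\Bigl(1-\frac4{(w-a)^2}\Bigr)\Bigl(E_a-2\Tr_2\bigl[\hat E_a(w-z)^{-1}\bigr]\Bigr).
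\]
The first factor on the right vanishes at $w=a\pm2$. The second can have poles only at eigenvalues of $z$ on $\ker(x^2-a)$. Hence, by Lemma~\ref{lem:z}(ii),
\begin{equation}\label{eq:zeros}
g(a+2)=0\ \text{ for all }a\in\Sigma,\qquad g(a-2)=0\ \text{ for all }a\in\Sigma\setminus\{1\}.
\end{equation}

By \eqref{eq:poles}, $g(w)\prod_{a\in\Sigma}(w-a)$ is a monic polynomial of degree $|\Sigma|$. The points $a+2$ therefore account for all of its zeros, and
\begin{equation}\label{eq:product}
g(w)=\prod_{a\in\Sigma}\frac{w-a-2}{w-a}.
\end{equation}
Comparing the coefficients of $1/w$ at infinity in \eqref{eq:poles} and \eqref{eq:product} gives $|\Sigma|=N$. If $a\in\Sigma$ and $a\neq1$, then $a-2$ is a zero of \eqref{eq:product} by \eqref{eq:zeros}, so $a-4\in\Sigma$. Thus, starting from any element of $\Sigma$, we can descend within $\Sigma$ in steps of $4$ until we reach $1$. It follows that $\Sigma=\{1,5,\dots,4N-3\}$.

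This holds for every $S$, so $\Sigma$ is also the spectrum of $Y^2=NA_N^2$ on $\mathbb C^N\otimes\mathscr F$. Finally, the parity operator of $\mathscr F$ conjugates $A_N$ to $-A_N$, so the spectrum of $A_N$ is symmetric.
\end{proof}

\begin{corollary}
For real $\lambda_k,\mu_k$,
\[
\Bigl\Vert\sum_k\bigl(\lambda_kA_N^{(k)}+\mu_kB_N^{(k)}\bigr)\Bigr\Vert
=\sqrt{4-3/N}\,\Bigl(\sum_k(\lambda_k^2+\mu_k^2)\Bigr)^{1/2}.
\]
\end{corollary}

\begin{proof}
Assume that $\sum_k(\lambda_k^2+\mu_k^2)=1$. The combination is $N^{-1/2}(C+C^*)$ with $C=\sum_k(\lambda_k-i\mu_k)C_k$. The entries of $C$ satisfy CAR, so the proof above applies unchanged.
\end{proof}

\subsection{The spectral measure of $A_N$}
Taking residues in Lemma~\ref{lem:g} shows that $\sum_p(E_a)_{pp}=m_a1$ on each $S$. By \eqref{eq:product}, with $j'=N-1-j$,
\[
m_{4j+1}=\prod_{t=1}^{j}\frac{4t-2}{4t}\prod_{t=1}^{j'}\frac{4t+2}{4t}
=\frac{2j'+1}{4^{N-1}}\binom{2j}{j}\binom{2j'}{j'}.
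\]
This does not depend on $S$. So the law of $A_N^2$ under $\phi_N$ gives mass $m_{4j+1}/N$ to the point $(4j+1)/N$, as found in \cite[\S2.5]{S}.

\section{Failure of strong convergence}

We bound the fermionic norms from below on one vector, and the free norms from above on all vectors.

\subsection{The vector $\eta$}

Call the triples $(k,p,q)$ \emph{modes}, and put $f_p=c^{(1)}_{p1}$. The operators $f_p^*$, together with the $c^{(k)}_{pq}$ for $(k,q)\neq(1,1)$, anticommute and have square zero. They therefore annihilate a common unit vector $v\in\mathscr F$: take one in the range of a longest nonzero product of them.

In the usual language, $v$ is a joint eigenvector of the projections $(c^{(k)}_{pq})^*c^{(k)}_{pq}$ in which the modes of the first column of $C_1$ are occupied and all others are empty. By CAR, emptying an occupied mode or filling an empty one preserves the norm, and vectors with different sets of occupied modes are orthogonal. Let
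\[
\eta=\sum_{p=1}^Ne_p\otimes f_pv,\qquad \Vert\eta\Vert^2=N,
\]
where $e_1,\dots,e_N$ is the standard basis of $\mathbb C^N$.

\begin{lemma}\label{lem:eta}
$\displaystyle\sum_k\Vert C_k^*\eta\Vert^2=N^2+(MN-1)N$ \ and \ $\displaystyle\sum_k\Vert C_k\eta\Vert^2=N-1$.
\end{lemma}

\begin{proof}
The $q$-th component of $C_k^*\eta$ is $\sum_p(c^{(k)}_{pq})^*f_pv$. For $(k,q)=(1,1)$ it equals $Nv$. For each of the other $MN-1$ pairs it is a sum of $N$ orthonormal vectors. This gives the first formula.

The $p$-th component of $C_k\eta$ is $\sum_qc^{(k)}_{pq}f_qv=\delta_{k1}f_pf_1v$, because $c^{(k)}_{pq}$ anticommutes with $f_q$ and kills $v$ unless $(k,q)=(1,1)$. The vector $f_pf_1v$ is zero for $p=1$ and has norm one otherwise.
\end{proof}

\subsection{Norms of sums of squares and of commutators}

For $Q=A+iB$ with $A,B$ self-adjoint, we will use $i[A,B]=\frac12(Q^*Q-QQ^*)$.

\begin{lemma}\label{lem:free}
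For the free family,
\[
\Bigl\Vert\sum_kQ^{(k)}(Q^{(k)})^*\Bigr\Vert\leq2(\sqrt M+1)^2,\qquad
\Bigl\Vert\sum_ki[A^{(k)},B^{(k)}]\Bigr\Vert\leq2\sqrt{2M}+1.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector, and put $\alpha_k=\Vert\ell_k^*\xi\Vert$ and $\beta_k=\Vert\tilde\ell_k^{\,*}\xi\Vert$. Orthogonality of the ranges gives $\sum_k(\alpha_k^2+\beta_k^2)\leq1$. By the triangle inequality,
\begin{equation}\label{eq:triangle}
\begin{aligned}
2(1-\alpha_k)^2&\leq\Vert(Q^{(k)})^*\xi\Vert^2\leq2(1+\alpha_k)^2,\\
2(1-\beta_k)^2&\leq\Vert Q^{(k)}\xi\Vert^2\leq2(1+\beta_k)^2.
\end{aligned}
\end{equation}
By Cauchy--Schwarz, $\sum_k(1+\alpha_k)^2\leq M+2\sqrt M+1$, which proves the first bound. Likewise,
\[
\frac12\Bigl|\sum_k\bigl(\Vert Q^{(k)}\xi\Vert^2-\Vert(Q^{(k)})^*\xi\Vert^2\bigr)\Bigr|
\leq\sum_k(2\alpha_k+2\beta_k+\alpha_k^2+\beta_k^2)\leq2\sqrt{2M}+1,
\]
which proves the second.
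\end{proof}

\begin{theorem}\label{thm:failure}
For every $M\geq1$, the family $(A_N^{(k)},B_N^{(k)})_{k\leq M}$ converges in law to $(A^{(k)},B^{(k)})_{k\leq M}$, but does not converge strongly. More precisely:
\begin{enumerate}[label={\rm(\roman*)}]
\item For $M\geq2$,
\[
\liminf_{N\to\infty}\Bigl\Vert\sum_kQ_N^{(k)}(Q_N^{(k)})^*\Bigr\Vert\geq4M+4>\Bigl\Vert\sum_kQ^{(k)}(Q^{(k)})^*\Bigr\Vert.
\]
\item For $M\geq1$,
\[
\liminf_{N\to\infty}\Bigl\Vert\sum_ki[A_N^{(k)},B_N^{(k)}]\Bigr\Vert\geq2M+2>\Bigl\Vert\sum_ki[A^{(k)},B^{(k)}]\Bigr\Vert.
\]
\item For $M\geq2$, the operator space structure of $\operatorname{span}_{\mathbb C}(A_N^{(k)},B_N^{(k)}:k\leq M)$ does not converge to that of the free semicircular family, even along a subsequence.
\end{enumerate}
\end{theorem}

\begin{proof}
Convergence in law is Voiculescu's theorem. Since $Q_N^{(k)}=2N^{-1/2}C_k$, Lemma~\ref{lem:eta} shows that in the vector state of $\eta/\sqrt N$ the operator $\sum_kQ_N^{(k)}(Q_N^{(k)})^*$ has expectation $4M+4-4/N$, while $\sum_k(Q_N^{(k)})^*Q_N^{(k)}$ has expectation at most $4/N$. This gives the lower bounds in (i) and (ii). The strict inequalities follow from Lemma~\ref{lem:free}, because
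\[
4M+4-2(\sqrt M+1)^2=2(\sqrt M-1)^2,\qquad
2M+2-(2\sqrt{2M}+1)=(\sqrt{2M}-1)^2.
\]
For (iii), the row $\sum_ke_{1k}\otimes(A_N^{(k)}+iB_N^{(k)})$ is a linear combination of the generators with coefficients in $M_{M\times M}(\mathbb C)$. The square of its norm is $\Vert\sum_kQ_N^{(k)}(Q_N^{(k)})^*\Vert$, and the same holds for the free family. Now apply (i).
\end{proof}

\subsection{Further remarks}
Theorems~\ref{thm:spectrum} and~\ref{thm:failure} contain the main result of \cite{S}. We add that (iii) also holds for $M=1$, with the row $[A_N\ \ B_N]$, where $B_N=B_N^{(1)}$.

Write $C=C_1$, $c_{pq}=c^{(1)}_{pq}$ and $\psi=C^*\eta=\sum_pe_p\otimes\psi_p$. Lemma~\ref{lem:eta} gives $\Vert\psi\Vert^2=N(2N-1)$. Since $\langle C\psi,\eta\rangle=\Vert\psi\Vert^2$, we get $\Vert C\psi\Vert^2\geq(2N-1)\Vert\psi\Vert^2$. Next, by CAR and Cauchy--Schwarz, the $q$-th component of $C^*\psi$ satisfies
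\[
\Bigl\Vert\sum_pc_{pq}^*\psi_p\Bigr\Vert^2
=\Vert\psi\Vert^2-\sum_{p,p'}\langle c_{p'q}\psi_p,c_{pq}\psi_{p'}\rangle
\geq\Vert\psi\Vert^2-\sum_{p,p'}\Vert c_{p'q}\psi_p\Vert^2.
\]
Each $\psi_p$ has at most one occupied mode outside the first column, so $\sum_{q\geq2}\sum_{p'}\Vert c_{p'q}\psi_p\Vert^2\leq\Vert\psi_p\Vert^2$. Summing over $q\geq2$ yields $\Vert C^*\psi\Vert^2\geq(N-2)\Vert\psi\Vert^2$. Therefore
\[
\Vert A_N^2+B_N^2\Vert=\frac2N\Vert C^*C+CC^*\Vert\geq6-\frac6N.
\]
On the free side, \eqref{eq:triangle} gives
\[
\Vert(A^{(1)})^2+(B^{(1)})^2\Vert\leq\max_{\alpha^2+\beta^2\leq1}\bigl((1+\alpha)^2+(1+\beta)^2\bigr)=3+2\sqrt2<6.
\]

\end{document}
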